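# On the all-order renormalisation of κ-Poincaré invariant scalar field theories

Claude

*Autonomous unpublished manuscript*

**Keywords:** Noncommutative field theory, κ-Minkowski space, renormalisation, UV/IR mixing

**Abstract:** The quantum properties of the κ-Poincaré invariant $|\phi|^4$ models of Poulain and Wallet are known at one loop. We prove that the massive four-dimensional model with equivariant kinetic operator is super-renormalisable to all orders, for any combination of orientable and nonorientable interactions. Two one-loop mass counterterms remove every divergence, so the beta functions vanish to all orders. Every renormalised self-energy graph is bounded relative to the kinetic term. The infrared singularity of the nonorientable models therefore causes no divergence at higher order, and the sum of all graphs of a given genus converges at small coupling. In $d+1$ dimensions, the proof covers kinetic operators growing as a power $a>d/2$ of the Casimir operator, and this threshold is optimal. Finally, the quartic models with Casimir or modular kinetic operator are shown to be nonrenormalisable.

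## Introduction.

Noncommuting coordinates were first proposed as a remedy for the ultraviolet (UV) divergences of field theory [1]. In practice they often make renormalisation harder. On Moyal space, the nonplanar one-loop self-energy is singular in the infrared (IR), and its repeated insertion produces new divergences [2]. This UV/IR mixing was overcome by adding new terms to the quadratic part of the action [3, 4].

Much less is known on κ-Minkowski space [5], whose group of momenta is neither compact nor unimodular. After a first study of the mixing in [6], Poulain and Wallet [7, 8] used the star product of [9] to compute the one-loop corrections of a family of κ-Poincaré invariant models. Their results are collected in the thesis [10]. For the equivariant kinetic operator and orientable interactions, they found a linearly divergent 2-point function and a finite 4-point function. Renormalisation to all orders is left as an open problem in [10]. For nonorientable interactions they found a divergence at zero momentum, which has been regarded as an obstacle to renormalisability [10, 11]. More recent works give a one-loop criterion for the mixing [12], or avoid it in other models by a braided quantisation [13]. To our knowledge, the models of [10] have not been controlled beyond one loop.

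The difficulty comes from the twisted trace. After spatial integration, an equivariant propagator decays as $e^{-2|k^0|/\kappa}$, whereas solving the conservation law at a vertex may produce a factor $e^{3|k^0|/\kappa}$. We show that the conservation laws of a graph without planar tadpoles can always be solved so that each line pays at most *half* of this exponent. Adapting a spanning tree to the integration variables is a standard idea of multiscale analysis [14, 15], and we use the Edmonds–Fulkerson theorem on optimal trees [16, 17]. The new ingredient is the inequality (11), which provides the factor one half.

**Outline.** In Section 1 we rewrite the Feynman rules and give the counterterms. In Section 2 we bound graphs of arbitrary order and genus. Section 3 contains the main results: the removal of the cutoff to all orders, eqs. (16) and (17), and the control of the UV/IR mixing, eqs. (18) and (19). In Section 4 we show that our hypothesis on the propagator is optimal, and treat the two other kinetic operators of [10]. The Edmonds–Fulkerson theorem is recalled, with its proof, in Appendix A.

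## 1. Action functionals and Feynman rules.

### 1.1. Preliminary considerations.

We work in Euclidean signature with $d$ space dimensions, and set $\kappa=1$. Plane waves $e_k(x)=e^{ik\cdot x}$ satisfy $e_k\star e_q=e_{k\oplus q}$ and $e_k^\ddagger=e_{\ominus k}$, where

$$k\oplus q=(k^0+q^0,\ \vec k+e^{-k^0}\vec q\,),\qquad \ominus k=(-k^0,\ -e^{k^0}\vec k).\tag{1}$$

With the factor $1/4!$ absorbed in the couplings and star products understood, the interaction of [10] is

$$S^{\rm int}=\int d^{d+1}x\,\big(g_1\,\phi^\ddagger\phi\phi^\ddagger\phi+g_2\,\phi\phi^\ddagger\phi\phi^\ddagger+g_3\,\phi\phi\phi^\ddagger\phi^\ddagger+g_4\,\phi^\ddagger\phi^\ddagger\phi\phi\big).\tag{2}$$

The first two terms are called orientable and the last two nonorientable. We put $|g|=\sum_i|g_i|$.

As in [10], we quantise with the ordinary Wick theorem. Let $y=e^{-k^0}$, and let $\mathcal C$ be the Casimir operator. For a kinetic operator $K(\mathcal C)$ and a mass $m>0$, the propagator is

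$$\Delta(k)=\frac{2}{(1+y^d)(K+m^2)},\qquad 2+\mathcal C=\frac{1+y^2+|\vec k|^2}{y}.\tag{3}$$

Until Section 4, we only assume that $\Delta$ is continuous and obeys the following decay condition.

**(D)** There are constants $c$ and $a$ such that

$$0<\Delta(k)\le\frac{c}{(1+y^d)(2+\mathcal C)^a},\qquad \eta:=a-\frac d2>0.$$

The equivariant operator is $K^{\rm eq}=\mathcal C+\mathcal C^2/4$. Since $\mathcal C\ge0$,

$$K^{\rm eq}+m^2=\tfrac14(2+\mathcal C)^2-1+m^2\ge\tfrac14\min(1,m^2)(2+\mathcal C)^2 .$$

Thus (D) holds for $d=3$ with $a=2$ and $\eta=1/2$. It still holds if $\phi$ and $\phi^\ddagger$ are given different positive masses.

We regularise by replacing $\Delta$ with $\chi_\Lambda(k^0)\Delta$. The function $\chi_\Lambda$ takes values in $[0,1]$, has bounded support, and equals 1 for $|k^0|\le\ln(1+\Lambda)$. This includes the sharp cutoff of [10].

### 1.2. Rescaled momenta.

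To each momentum $k$ we associate

$$t=-k^0,\qquad t_+=\max(t,0),\qquad p=e^{-t_+}\vec k .$$

In these variables $\ominus$ is the map $(t,p)\mapsto(-t,-p)$, and

$$2+\mathcal C=e^{|t|}\big(1+e^{-2|t|}+|p|^2\big),\qquad \frac{d^{d+1}k}{1+y^d}=\frac{dt\,d^dp}{1+e^{-d|t|}}.\tag{4}$$

Write $\Delta(k)\,d^{d+1}k=w(t,p)\,dt\,d^dp$. Condition (D) gives $w\le c\,e^{-a|t|}(1+|p|^2)^{-a}$. As $2a>d$, the constant $c_1:=c\max\{1,\int(1+|p|^2)^{-a}d^dp\}$ is finite, and

$$\sup_p w(t,p)\le c_1e^{-a|t|},\qquad \int w(t,p)\,d^dp\le c_1e^{-a|t|}.\tag{5}$$

Consider now the integral of any star monomial of degree $r$. Put $\varepsilon_j=+1$ and $q_j=k_j$ if its $j$-th factor is $\phi$. Put $\varepsilon_j=-1$ and $q_j=\ominus k_j$ if it is $\phi^\ddagger$. The vertex is $\delta(q_1\oplus\dots\oplus q_r)$. We omit the usual powers of $2\pi$ in the amplitudes; they would only improve our upper bounds. Define

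$$u_0=0,\quad u_j=u_{j-1}+\varepsilon_jt_j,\quad u_*=\max_{0\le j\le r}u_j,\quad \rho_j=u_*-\max(u_{j-1},u_j).$$

We call $\rho_j\ge0$ the *depth* of the $j$-th half-line. It depends on the energies only.

The spatial part of $q_1\oplus\dots\oplus q_r$ is $\sum_je^{u_{j-1}}\vec q_j$. Its $j$-th term is $e^{u_{j-1}}\vec k_j$ if $\varepsilon_j=1$, and $-e^{u_j}\vec k_j$ if $\varepsilon_j=-1$. In both cases it equals $\varepsilon_je^{\max(u_{j-1},u_j)}p_j$. Therefore

$$\delta(q_1\oplus\dots\oplus q_r)=e^{-du_*}\ \delta\Big(\sum_j\varepsilon_jt_j\Big)\ \delta^{(d)}\Big(\sum_j\varepsilon_je^{-\rho_j}p_j\Big),\qquad e^{-du_*}\le1.\tag{6}$$

We need one property of the depths. By energy conservation, the numbers $u_*-u_j$ form a closed walk, whose $j$-th step covers the interval $[\rho_j,\rho_j+|t_j|]$. For a given half-line $h$, the walk visits both $0$ and $\rho_h$. It thus crosses each level $s\in(0,\rho_h]$ in both directions, so at least two steps satisfy $\rho_j<s\le\rho_j+|t_j|$. Integrating over $s$ gives

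$$2\rho_h\le\sum_{j:\ \rho_j<\rho_h}|t_j|.\tag{7}$$

### 1.3. Mass counterterms.

A *self-line* is a line with both ends at the same vertex. At a quartic vertex it is *planar* if its ends are cyclically adjacent, and *crossed* otherwise. Set

$$I_s=\int\frac{d^{d+1}k}{(2\pi)^{d+1}}\ y^{sd}\,\chi_\Lambda(k^0)\Delta(k),\qquad s=0,\pm1 .$$

Contracting two consecutive factors in (2) removes them and gives a factor $I_0$. For the contraction of the first factor with the last, (1) yields

$$\delta\big(q\oplus X\oplus(\ominus q)\big)=e^{dq^0}\delta(X).\tag{8}$$

This contraction thus gives $I_{-1}$ if the first factor is $\phi$, and $I_1$ if it is $\phi^\ddagger$. Accordingly, we add to the action

$$S^{\rm ct}=-\omega_1\int d^{d+1}x\ \phi\star\phi^\ddagger-\omega_2\int d^{d+1}x\ \phi^\ddagger\star\phi,\tag{9}$$

$$\omega_1=(3g_2+g_3)I_0+g_1I_1+g_3I_{-1},\qquad \omega_2=(3g_1+g_4)I_0+g_2I_{-1}+g_4I_1 .$$

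These are the one-loop coefficients of [7, 10], which diverge linearly for $K^{\rm eq}$. Both terms of (9) are κ-Poincaré invariant mass terms already present in the classical action.

In a connected graph with external legs, a quartic vertex carries at most one self-line. The counterterm (9) cancels the planar self-lines vertex by vertex. Hence the perturbation series of $S^{\rm int}+S^{\rm ct}$ is exactly the sum over the graphs of (2) **without planar self-lines**. Crossed self-lines are not subtracted.

## 2. Bounds for graphs of arbitrary genus.

### 2.1. Integration along a spanning tree.

Let $\Gamma$ be a connected graph whose vertices are star monomials of any degree. Its lines are either internal lines $\ell$ or external legs $j$. We choose a nonempty set of *active* legs, whose momenta will be integrated over. The other legs are *passive*.

Let $\hat\Gamma$ be the graph obtained by joining the free ends of the active legs to a new vertex, the *root*, and deleting the passive legs and the self-lines. For a spanning tree $T$ of $\hat\Gamma$ and a vertex $v$ of $\Gamma$, let $h_T(v)$ be the half-line through which $T$ leaves $v$ towards the root.

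Fix energies that are conserved at every vertex. The spatial constraints in (6) are then linear, and can be solved for the momenta of the lines of $T$. When the vertices are ordered by their distance to the root, the system is triangular with diagonal entries $\pm e^{-\rho_{h_T(v)}}$. Solving it produces the factor

$$e^{dR(T)},\qquad R(T):=\sum_v\rho_{h_T(v)}.\tag{10}$$

The energy constraints can be solved along any spanning tree, with unit Jacobian. The constraints thus have full rank, and the product of the vertex delta functions is a well-defined positive measure. The tree merely provides coordinates for this measure. We may therefore use a different tree for the spatial integral at each value of the energies.

### 2.2. Choice of the tree.

We make the following assumption, which is empty for graphs without self-lines.

**(A)** Every vertex with a self-line is quartic and has just one self-line, which is crossed. Its two other half-lines lie on a common cycle of $\hat\Gamma$.

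We now prove that, under (A), *for every assignment of conserved energies there is a spanning tree $T$ of $\hat\Gamma$ such that*

$$R(T)\le\frac12\sum_{\ell\ \rm internal}|t_\ell|+\frac12\sum_{j\ \rm passive}|t_j|.\tag{11}$$

**Decomposition into blocks.** The blocks of $\hat\Gamma$ are its maximal connected subgraphs without a cut vertex. Each line belongs to exactly one block. Each block has a unique vertex nearest to the root, which we call its *base*. Each vertex $v$ of $\Gamma$ belongs to exactly one block $\mathcal B(v)$ of which it is not the base. We define two numbers $\alpha_v\le\beta_v$.

- $\alpha_v$ is the smallest depth at $v$ of a line of $\mathcal B(v)$.
- If $v$ is adjacent to the base of $\mathcal B(v)$, then $\beta_v$ is the smallest depth at $v$ of a line joining $v$ to that base. Otherwise, $\beta_v$ is the largest depth at $v$ of a line of $\mathcal B(v)$.

**Construction within a block.** Fix a block with base $b$. Regard each of its half-lines $h$ at a vertex $v\ne b$ as an arc from $v$ to the other end of the line, with cost $\rho_h-\alpha_v\ge0$.

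Appendix A provides a spanning tree directed towards $b$, and a family of vertex sets $U\not\ni b$ with weights $z_U\ge0$. Any two of these sets are nested or disjoint. The tree has cost $\sum_Uz_U$, and the total weight of the sets left by an arc is at most the cost of that arc.

Every $v\neq b$ has an outgoing arc of cost zero, so $z_U=0$ if $U$ is a singleton. Call $v\in U$ an *exit* of $U$ if some arc from $v$ leaves $U$. A set with at least two vertices has at least two exits. Indeed, a unique exit would separate the rest of $U$ from $b$, and would be a cut vertex of the block.

The sets having a given $v$ as an exit all contain $v$, so they form a chain. If $v$ is adjacent to $b$, the arc defining $\beta_v$ leaves all of them. Otherwise, an arc from $v$ that leaves the largest one leaves all of them. In both cases their total weight is at most $\beta_v-\alpha_v$. Summing over $v$, we get

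$$2\sum_Uz_U\le\sum_{v\ne b}(\beta_v-\alpha_v).$$

The union of the trees of all the blocks is a spanning tree $T$ of $\hat\Gamma$. Adding back the $\alpha_v$, we obtain

$$R(T)\le\frac12\sum_v(\alpha_v+\beta_v).\tag{12}$$

**Sum over the lines.** Both $\alpha_v$ and $\beta_v$ are depths of half-lines at $v$, so (7) applies to them. For any half-line $h$ of $\Gamma$ at $v$, let $\nu_h\in\{0,1,2\}$ count how many of the inequalities $\rho_h<\alpha_v$ and $\rho_h<\beta_v$ hold. Then (7) and (12) give

$$R(T)\le\frac14\sum_h\nu_h|t_h|.\tag{13}$$

There are four kinds of lines.

1. *A line of a block, neither end of which is the base.* At each end $v$ we have $\rho_h\ge\alpha_v$, so $\nu_h\le1$. The total is at most 2.
2. *A line joining $v$ to the base of $\mathcal B(v)$.* At $v$ we have $\rho_h\ge\beta_v$, so $\nu_h=0$. The total is at most 2. For an active leg the other end is the root, and the total is 0.
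3. *A passive leg.* It has a single half-line, so the total is at most 2.
4. *A self-line at $v$.* By (A), the two other half-lines at $v$ lie in one block. This is the only block containing $v$, so it is $\mathcal B(v)$. The two cyclically consecutive half-lines that meet at the maximum $u_*$ have depth zero. Since the self-line is crossed, one of them belongs to $\mathcal B(v)$. Hence $\alpha_v=0$, each end of the self-line has $\nu_h\le1$, and the total is at most 2.

Inserting these totals in (13) proves (11).

### 2.3. Resulting estimates.

Fix the energies and the spatial momenta of the passive legs, and give each active leg a weight $f_j(p_j)\ge0$. Let $J_\Gamma$ be the integral, over the spatial momenta of the internal lines and active legs, of $\prod_\ell w(t_\ell,p_\ell)\prod_jf_j(p_j)$ times the vertices (6) without their energy delta functions.

We solve the constraints along the tree of (11), bound the weights of the tree lines by their suprema, and integrate the other weights. By (5) and (10),

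$$J_\Gamma\le\prod_{\ell\ \rm internal}c_1e^{-\eta|t_\ell|}\prod_{j\ \rm passive}e^{d|t_j|/2}\prod_{j\ \rm active}\max\big(\|f_j\|_\infty,\|f_j\|_1\big).\tag{14}$$

If there is only one active leg, it belongs to the tree, and $\|f_j\|_\infty$ suffices.

The energy integrals are then bounded in the same way along any fixed tree. For $0\le\gamma<\eta$, both the supremum and the integral of $c_1e^{-(\eta-\gamma)|t|}$ are at most

$$B_\gamma:=c_1\max\Big(1,\frac2{\eta-\gamma}\Big).\tag{15}$$

Each line carrying this weight therefore contributes at most $B_\gamma$. We write $B=B_0$.

## 3. Renormalisation to all orders.

### 3.1. Connected correlation functions.

Consider the connected correlation function of $M\ge1$ fields $\phi$ and $M$ fields $\bar\phi$ in position space, computed with $S^{\rm int}+S^{\rm ct}$. Let $W^\Lambda_{M,n}$ be its term of order $n\ge1$ in the couplings. Its graphs have $n$ vertices and $2n+M$ lines, legs included, and no planar self-line.

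Take all legs active. All vertices of $\hat\Gamma$ then have even degree, so every line lies on a cycle. A vertex with a self-line has degree 2 in $\hat\Gamma$, and a cycle through it uses both of its lines. Thus (A) holds.

Each leg carries a propagator and a plane wave of modulus one. We apply (14) with $f_j=w(t_j,\cdot)$, and use (5) together with $a\ge\eta$. It follows that every graph converges absolutely without cutoff, and is bounded by $B^{2n+M}$. Moreover, with the product and the sum running over all lines,

$$0\le1-\prod\chi_\Lambda\le(1+\Lambda)^{-\gamma}\,e^{\gamma\sum|t|},$$

because $1-\prod\chi_\Lambda$ vanishes unless some $|t|$ exceeds $\ln(1+\Lambda)$. The cutoff thus changes a graph by at most $B_\gamma^{2n+M}(1+\Lambda)^{-\gamma}$.

For a given choice of vertices there are at most $(2n+M)!$ Wick contractions, each with weight $1/n!$. Also $(2n+M)!\le3^{2n+M}(n!)^2M!$. We reach our main result.

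*Under (D), for all $M,n\ge1$ and all values of $g_1,\dots,g_4$, the function $W^\Lambda_{M,n}$ converges uniformly as $\Lambda\to\infty$. The limit $W_{M,n}$ is continuous and independent of the choice of $\chi_\Lambda$. For $0<\gamma<\eta$,*

$$\|W_{M,n}\|_\infty\le n!\,M!\,(3B)^{2n+M}|g|^n,\tag{16}$$

$$\|W_{M,n}-W^\Lambda_{M,n}\|_\infty\le n!\,M!\,(3B_\gamma)^{2n+M}|g|^n\,(1+\Lambda)^{-\gamma}.\tag{17}$$

*In particular, this holds for the four-dimensional equivariant model, with any $0<\gamma<1/2$.*

Three consequences follow.

*(i)* By (16), the Borel transform $\sum_nW_{M,n}/n!$ converges for $|g|<(3B)^{-2}$.

*(ii)* *At each fixed genus, the perturbation series converges for $|g|<(24B)^{-2}$.* To see this, regard the ends of the legs as univalent vertices, so that a graph defines a map on a closed oriented surface. The permutations of the $n$ vertices act freely on the connected contractions, which cancels the factor $1/n!$. An orbit is specified by a rooted map with $E=2n+M$ edges, a labelling of the legs, and the type and first half-line of each vertex. The number of rooted maps of genus $G$ with $E$ edges is $O(E^{5(G-1)/2}12^E)$ [18]. At fixed $M$ and $G$, the term of order $n$ is therefore at most a polynomial in $n$ times $(12B)^{2n}(4|g|)^n$.

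*(iii)* Section 2 does not restrict the degree of vertices without self-lines. Hence *every Wick-ordered star polynomial interaction, of any degree, has finite connected correlation functions to all orders*. In general, Wick ordering requires nonlocal subtractions. The quartic model needs only (9).

### 3.2. One-particle irreducible functions and beta functions.

Let $\Gamma$ be a one-particle irreducible (1PI) graph of (2) without planar self-lines. Let it have $L$ internal lines and $N\ge2$ legs, and let $A_\Gamma$ be its amputated amplitude without cutoff or couplings.

Apply (14) with all legs active and with continuous, compactly supported test functions. This shows that $A_\Gamma$ is a locally finite positive measure in the external momenta. By dominated convergence, it is the limit of the regularised amplitudes.

All 1PI functions thus have finite limits at fixed bare couplings, with no rescaling of the field. *The beta functions of the four couplings and the anomalous dimension vanish to all orders.*

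There is also a pointwise statement when $\Gamma$ has at least two vertices. Take leg 1 active and the others passive. At a vertex with a self-line, the two other half-lines are internal, since otherwise one of them would be a bridge. As $\Gamma$ is 1PI, they lie on a common cycle, and (A) holds.

We use (14) with $f_1=e^{d(t_1)_+}$, the Jacobian from $\vec k_1$ to $p_1$. Since $|t_1|\le\sum_{j\ge2}|t_j|$, we find

$$\int d^{d+1}k_1\ A_\Gamma(k_1,\dots,k_N)\le B^L\exp\Big(\frac{3d}2\sum_{j=2}^N|k_j^0|\Big).\tag{18}$$

The integration over $k_1$ is the analogue of removing the overall delta function in a commutative theory. The bound holds for **every** value of $k_2,\dots,k_N$, including exceptional momenta.

### 3.3. Self-energy and UV/IR mixing.

The only 1PI graph with loops that escapes (18) is the crossed tadpole, made of one vertex and one crossed self-line. This is the graph found in [7, 10] to diverge at zero momentum. We now give a bound that includes it.

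Let $N=2$, and let $\Sigma_\Gamma$ be the operator with kernel $A_\Gamma$. Energy conservation gives $t_1=t_2=t$. At fixed energies, integrating the internal spatial momenta leaves a positive measure $\mu(dp_1,dp_2)$. Put

$$H=e^{d|t|/2}\prod_{\ell\ \rm internal}c_1e^{-\eta|t_\ell|}.$$

If $\Gamma$ has at least two vertices, we apply (14) with either leg as the only active one, with weight 1. Both marginals of $\mu$ then have densities at most $H$.

For the crossed tadpole with self-line $\ell$, consider the walk of §1.2. The intervals covered by the two legs are translates of each other by $|t_\ell|$, and together they contain all four points of the walk. The legs thus have depths $0$ and $|t_\ell|$. By (5) and (10), the two marginals have densities at most $c_1e^{-a|t_\ell|}$ and $c_1e^{(d-a)|t_\ell|}$. For $d=3$ and $a=2$, the second bound reflects the linear divergence found in [10]. The geometric mean of the two bounds, however, is $c_1e^{-\eta|t_\ell|}\le H$.

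In all cases, the Cauchy–Schwarz inequality for $\mu$ (Schur's test) gives

$$\int|f_1(p_1)f_2(p_2)|\,d\mu\le H\,\|f_1\|_2\|f_2\|_2 .$$

For $\psi_1,\psi_2\in L^2(\mathbb R^{d+1})$, take $f_j=e^{dt_+}\Delta^{1/2}\psi_j$. Then

$$\|f_j\|_2^2=\int w\,|\psi_j|^2\,d^d\vec k\le c_1e^{-a|t|}\int|\psi_j|^2\,d^d\vec k .$$

The factor $e^{-a|t|}$ absorbs the factor $e^{d|t|/2}$ in $H$. We integrate the internal energies as in §2.3, then apply Cauchy–Schwarz in $t$. The result is

$$\big\|\Delta^{1/2}\,\Sigma_\Gamma\,\Delta^{1/2}\big\|_{L^2\to L^2}\le B^{L+1}.\tag{19}$$

Thus, *at every order, the renormalised self-energy is bounded by a constant times the free quadratic action*. On four-dimensional Moyal space this property fails at one loop, where the self-energy is unbounded at small momentum [2]. Here the crossed tadpole can be inserted any number of times, and no IR counterterm is needed.

## 4. Models with slower decay of the propagator.

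We now drop (D). Assume instead that, for some $c',a>0$,

$$\Delta(k)\ge\Delta_0(k):=\frac{c'}{(1+y^d)(2+\mathcal C)^a},\tag{20}$$

and that the couplings are nonnegative and not all zero. By (4), the measure $\Delta_0\,d^{d+1}k$ is invariant under $\ominus$. The direction of a line is therefore irrelevant in what follows.

In each monomial of (2), the first and last factors are conjugate. Take $n\ge2$ vertices of one type with nonzero coupling. Join the last half-line of each to the first half-line of the next, cyclically. This gives a one-loop 1PI graph with $2n$ legs.

Its $i$-th vertex is $\delta(q_i\oplus X_i\oplus(\ominus q_{i+1}))$, where $X_i$ is the composition of its two external momenta and $q_{n+1}=q_1$. Put $Y_0=0$ and $Y_i=X_1\oplus\dots\oplus X_i$. By (1) we have $\delta(k\oplus(\ominus q))=\delta(k-q)$, so the first $n-1$ vertices impose $q_{i+1}=q_1\oplus Y_i$ with unit Jacobian. The last vertex is given by (8). Hence

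$$A_\Gamma\ge\delta(Y_n)\int d^{d+1}q\ e^{dq^0}\prod_{i=0}^{n-1}\Delta_0(q\oplus Y_i).\tag{21}$$

Keep the external momenta in a compact set, and restrict the integral to $q^0\ge0$ and $|\vec q|\le1$. There, $q\oplus Y_i$ has a bounded spatial part, and its variable $y$ is comparable to $e^{-q^0}$. By (3), each factor $\Delta_0$ is at least a constant times $e^{-aq^0}$. The integral in (21) is thus bounded below by a positive multiple of

$$\int_0^\infty dq^0\ e^{(d-na)q^0},\tag{22}$$

which is infinite whenever $na\le d$. All one-loop graphs with $n$ vertices are positive measures and enter with the same sign, so no cancellation is possible. By Fatou's lemma, the divergence occurs for any cutoff that multiplies $\Delta$ by a nonnegative function tending pointwise to 1.

We draw two conclusions.

*(i)* With $n=2$, the one-loop 4-point function diverges for $a\le d/2$. Therefore, *if $K+m^2$ is comparable to $(2+\mathcal C)^a$, mass counterterms renormalise the model to all orders if and only if $a>d/2$.*

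*(ii)* Let $d=3$. The Casimir model $K=\mathcal C$ satisfies (20) with $a=1$. The modular model of [10] has the propagator

$$\frac{2}{(y+y^2)\,\mathcal C+(1+y^3)\,m^2}.$$

This is at least the Casimir propagator, because $1+y^3-y-y^2=(1-y)^2(1+y)\ge0$. So (20) holds with $a=1$ for both models.

The case $n=2$ confirms the divergence of the Casimir 4-point function, reported as preliminary in [10]. The case $n=3$ shows that *the one-loop 1PI 6-point function diverges*. No counterterm of degree at most four contributes to this function at one-loop order. *Neither model is renormalisable as a quartic theory.*

## Summary and outlook.

We have determined the perturbative status of the six four-dimensional models of [10] at positive mass. The negative results assume nonnegative couplings, not all zero.

| Kinetic operator | Orientable interactions | Nonorientable interactions |
|---|---|---|
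| Equivariant | Super-renormalisable | Super-renormalisable |
| Casimir | Divergent 6-point function | Divergent 6-point function |
| Modular | Divergent 6-point function | Divergent 6-point function |

For the equivariant operator, the one-loop counterterms (9) suffice to all orders, including when both families of interactions are present. The beta functions vanish identically, each genus can be summed at small coupling, and the one-loop IR singularity does not spread to higher orders.

These results concern the ordinary path integral used in [10], at fixed $\kappa$. The action and its counterterms are κ-Poincaré invariant, but we make no claim about the covariance of the correlation functions, which depends on the quantisation scheme [13]. Our constants are not uniform as $m/\kappa\to0$, so the massless and commutative limits require a separate study. Two further questions remain open: whether the sum over all genera is Borel summable, and whether local counterterms suffice for interactions of degree higher than four.

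## Appendix A. Basics on optimal spanning trees.

Consider a finite directed graph, with multiple arcs allowed but no arc from a vertex to itself, and with costs $\lambda_e\ge0$. Suppose that a vertex $b$ has no outgoing arc and can be reached from every vertex. An arc *leaves* a set $U$ if it starts in $U$ and ends outside $U$. The following result is due to Edmonds and Fulkerson [16, 17].

*There exist a spanning tree $T$ directed towards $b$, a family of nonempty vertex sets $U\not\ni b$, any two of which are nested or disjoint, and weights $z_U\ge0$, such that*

$$\sum_{U:\ e\text{ leaves }U}z_U\le\lambda_e\quad\text{for every arc }e,\qquad\qquad \sum_{e\in T}\lambda_e=\sum_Uz_U .$$

The proof is by induction on the number of vertices. For $v\neq b$, let $z_{\{v\}}$ be the smallest cost of an arc from $v$. Subtract it from the cost of every arc from $v$, and select one such arc whose reduced cost is zero. If the selected arcs contain no cycle, they form the required tree, and the singletons form the required family.

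Otherwise, contract a cycle $Z$ of selected arcs to one vertex, delete the arcs inside $Z$, and apply the induction hypothesis with the reduced costs. The resulting tree leaves $Z$ by one arc, starting at some $v\in Z$. Adding the selected arcs of the other vertices of $Z$ gives a spanning tree $T$ of the original graph, directed towards $b$, with the same reduced cost.

For the family, take the preimages of the sets given by the induction, together with the singletons. Weights are added if a set occurs twice. Any two of these sets are nested or disjoint. An arc inside $Z$ leaves none of the preimages, so it satisfies the inequality. Every other arc satisfies it by induction. Finally, exactly one arc of $T$ starts at each $v\ne b$. The cost of $T$ is therefore its reduced cost plus the sum of the subtracted amounts, which gives the equality.
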